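\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Symm}{{\rm Symm}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\rb}{\bar\rho}

\begin{document}
\title{\bf Tensor products of level $1$ cuspforms, by way of level $9$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dieulefait's theorem that a tensor product of Galois representations attached to level $1$ cuspforms is automorphic whenever its Hodge--Tate weights are distinct. It rests on a chain of congruences, built by hand, from any level $1$ eigenform to one of the CM forms $\eta(3z)^8$ and $\eta(3z)^8E_6(3z)$.
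\end{abstract}

\begin{quote}
\small\raggedleft\it ``Would you tell me, please, which way I ought to go from here?''\\
``That depends a good deal on where you want to get to,'' said the Cat.\\[1ex]
\rm ``Alice's Adventures in Wonderland'', Lewis Carroll
\end{quote}

\section{Introduction}

This paper returns to Dieulefait's proof [12] that regular tensor products of level $1$ cuspforms are automorphic. We keep his plan. The first factor is joined to a CM form by a chain of congruences, and automorphy lifting theorems carry automorphy along the chain. Tensoring with a CM form is a case of automorphic induction, so one can then induct on the number of factors. What we replace is the chain, and most of the machinery of [12] goes away with it.

The chain of [12] has fifteen stages, eleven of them built in [11], and several depend on machine computations with newforms. It also passes through forms with Steinberg local components. For this reason [12] needs a lifting theorem for products of ordinary and potentially diagonalizable representations, a semistable extension of Thorne's theorem, and a procedure that replaces the other factors, one by one, whenever a Steinberg prime comes or goes. Arias-de-Reyna, Dieulefait and P\'erez [1] later extended the result to $\GL_2\otimes\GL_n$. Their proof, the only other one we know, follows the same chain.

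Our chain has no Steinberg components and needs no machine. It runs through the newforms of level $9$ that are supercuspidal at $3$. These are residually irreducible in every characteristic $p\geq5$, and in weights $4$ and $10$ they have CM, simply because $\SL_2(\Z)$ has no forms of weight $-4$ or $2$. A level $1$ form reaches this family through congruences modulo $q$, $3$ and $q$ again, for one large prime $q$. A single kind of move, repeated, then brings the weight to $4$ or $10$. One argument carries automorphy across all these congruences, and the other factors are replaced only once.

Several ideas are borrowed. Weight reduction is due to Khare [18], and its version by Galois conjugation to Dieulefait [10]. Supercuspidal primes were used to control residual images by Khare and Wintenberger [19], and a fixed small one is used in [11]. Lemma \ref{exchange} is a standard application of the method of Ash and Stevens [3]; compare [8]. Proposition \ref{transfer} is Harris' trick [17], as in [5, Proposition 4.1.1]. Applying it with a fixed extra factor of widely spaced weights is the idea of [12, Theorem 2.2]; see [13] for a recent variant. The second factor is also prepared by the change of weight and level of [5] in [1]. What we believe to be new is the passage through level $9$, the descent there with both kinds of tame types, and the resulting short proof. No result of [1] or [10]--[13] is used.

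Here is the statement to be proved.

\begin{teo}[Dieulefait]\label{main}
Let $f_1,\dots,f_m$ be cuspidal Hecke eigenforms of level $1$ and weights $k_1,\dots,k_m$. Put $u_i=k_i-1$, and suppose that the $2^m$ sums $\sum_{i\in I}u_i$, for $I\subset\{1,\dots,m\}$, are distinct. Then there is a regular algebraic cuspidal automorphic representation $\pi$ of $\GL_{2^m}(\mathbb{A}_\Q)$, self-dual up to a power of $|\det|$, whose Galois representations are the tensor products of those of the $f_i$. The function $L(s,f_1\times\dots\times f_m)$ is entire.
\end{teo}

\section{In which the lifting theorems are recalled, and CM forms serve as local models}

Throughout, $p$ is an odd prime and $\iota:\bar\Q_p\to\mathbb{C}$ is an isomorphism. We write $\epsilon$ for the $p$-adic cyclotomic character, $\omega$ for its reduction, $\omega_2$ for a fundamental character of level $2$, and $\Q(\sqrt{p^*})$ for the quadratic subfield of $\Q(\zeta_p)$. Our normalizations, and the terms \emph{polarized} and \emph{automorphic}, are those of [5].

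A \emph{newform} will mean a cuspidal newform $g$ of weight at least $2$ \emph{with no local component a twist of the Steinberg representation}. Level $1$ forms and CM forms qualify. We write $d(g)$ for the weight minus $1$. The representation $\rho_g=\rho_{g,\iota}$ is potentially unramified away from $p$, and potentially crystalline at $p$ with Hodge--Tate weights $0$ and $d=d(g)$. Its determinant is $\epsilon^{-d}$ if the nebentypus is trivial.

We call $g$ \emph{ordinary} at $\iota$ if, on an open subgroup of $G_{\Q_p}$, $\rho_g$ is an extension of an unramified twist of $\epsilon^{-d}$ by an unramified character. For level prime to $p$ this means that $\iota^{-1}a_p(g)$ is a unit. If moreover $d\leq p-2$, then by [14, Theorems 2.5 and 2.6]
\begin{equation}\label{local}
\rb_g|_{G_{\Q_p}}\cong\begin{pmatrix}\bar\alpha&*\\0&\bar\beta\omega^{-d}\end{pmatrix}
\qquad\text{or}\qquad
\rb_g|_{G_{\Q_p}}\cong\Ind_{\Q_{p^2}}^{\Q_p}\bar\lambda,
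\end{equation}
according as $g$ is ordinary or not. Here $\bar\alpha,\bar\beta$ are unramified and $\bar\lambda=\omega_2^{-d}$ on inertia. The ratio of the two inertial characters is $\omega^{\pm d}$ in the first case and $\omega_2^{\pm(p-1)d}$ in the second.

For a formal product $A=g_1\otimes\dots\otimes g_t$ of newforms put $\rho_A=\bigotimes\rho_{g_i}$. It is polarized: it preserves a pairing of sign $(-1)^t$ with multiplier $\prod\det\rho_{g_i}$. We call $A$ \emph{regular} if $\rho_A$ has distinct Hodge--Tate weights, and \emph{automorphic} if $\rho_A$ comes from a regular algebraic, essentially self-dual cuspidal representation. This is a condition on Satake parameters, so \emph{it does not depend on $p$ or $\iota$}.

\medskip
\noindent{\bf Connectedness.} For local representations, $r\sim r'$ means that they have the same reduction and lie on a common component of the lifting ring. Above $p$ one takes a potentially crystalline lifting ring with fixed Hodge--Tate weights. We use the following facts from [5, \S\S1.3--1.4]. The inertial type is constant on components. Above $p$, the relation $\sim$ is an equivalence relation, independent of bases and compatible with restriction, direct sums and tensor products. If $\bar r$ is trivial, then $r$ connects to its residually trivial unramified twists, and to the sum of the graded pieces of any invariant filtration.

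For representations of $G_\Q$ or $G_{\Q_p}$ we write $r\approx r'$ if $r|_{G_L}\sim r'|_{G_L}$ for some finite $L/\Q_p$. We call $r$ \emph{potentially diagonalizable} if some $r|_{G_L}$ connects to a sum of characters.

\medskip
\noindent{\bf Adequacy.} For $p\nmid N$, a finite group $H\subset\GL_N(\bar\F_p)$ is \emph{adequate} if its elements of order prime to $p$ span $M_N(\bar\F_p)$ and $H^1(H,M_N(\bar\F_p))=0$.

\begin{itemize}
\item[(A1)] A finite irreducible subgroup of $\GL_2(\bar\F_p)$ is adequate, except possibly when $p=3$ and its projective image is $\PSL_2(\F_3)$, or $p=5$ and its projective image is $\PSL_2(\F_5)$ or $\PGL_2(\F_5)$ [4, Proposition A.2.1].
\item[(A2)] A direct product of adequate groups has adequate image in the tensor product. The spanning condition is clear, and $H^1$ vanishes by K\"unneth's formula and the injectivity of inflation. (This argument is credited to Guralnick in [12].)
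\end{itemize}

\noindent{\bf Lifting theorems.} Automorphy of a polarized representation is preserved by algebraic twists. It is also preserved by base change and descent in soluble CM or totally real extensions over which the representation stays irreducible [5, Lemmas 2.2.1 and 2.2.2]. We use local-global compatibility [6] freely. Part (a) of the next theorem is a case of [23, Theorem 7.1], see also [24, \S7]. Parts (b) and (c) are cases of [5, Theorems 4.2.1 and 4.4.1].

\begin{teo}\label{alt}
Let $F$ be an imaginary CM field with $\zeta_p\notin F$. Let $(r',\mu')$ be an automorphic polarized representation of $G_F$ of dimension $N$, potentially crystalline above $p$, with $\bar r'|_{G_{F(\zeta_p)}}$ irreducible. In {\rm(a)} and {\rm(b)}, let $(r,\mu)$ be a regular algebraic polarized representation with the same reduction.
\begin{itemize}
\item[\rm(a)] If $\bar r'(G_{F(\zeta_p)})$ is adequate, $r$ and $r'$ are unramified away from $p$, and $r\sim r'$ at all places above $p$, then $r$ is automorphic.
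\item[\rm(b)] If $p>2(N+1)$ and $r,r'$ are potentially diagonalizable above $p$, then $r$ is automorphic.
\item[\rm(c)] Suppose that $p>2(N+1)$ and $r'$ is potentially diagonalizable above $p$. Let $\mu$ be an algebraic lift of $\bar\mu'$. Let $\Sigma$ be a finite set of finite places of $F^+$, split in $F$, containing those above $p$ and those where $r'$ or $\mu$ ramifies. For each $v\in\Sigma$ choose $\tilde v\mid v$ and a lift $r_v$ of $\bar r'|_{G_{F_{\tilde v}}}$, regular and potentially diagonalizable if $v\mid p$. Then $\bar r'$ has an automorphic lift $(r,\mu)$, unramified outside $\Sigma$, with $r|_{G_{F_{\tilde v}}}\sim r_v$ for all $v\in\Sigma$.
\end{itemize}
\end{teo}

\begin{lema}\label{minimal}
Let $A=\bigotimes a_i$ and $B=\bigotimes b_i$ be regular products of newforms with $\rb_{a_i}\cong\rb_{b_i}$ for all $i$. Suppose that $\rb_A(G_{\Q(\zeta_p)})$ is adequate and $\rho_A\approx\rho_B$. If $A$ is automorphic, so is $B$.
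\end{lema}

\begin{proof}
By [7, Lemma 4.1.2] there is a soluble imaginary CM field, linearly disjoint from the field cut out by $\rb_A\oplus\omega$, over which $\rho_A$ and $\rho_B$ are unramified away from $p$ and connected above $p$. Apply Theorem \ref{alt}(a) there and descend.
\end{proof}

\begin{lema}\label{cm}
Let $\theta$ be a CM newform and $A$ a product of newforms. Suppose that $\theta\otimes A$ is regular, and that $\rho_\theta\otimes\rho_A$ is irreducible for some $\iota$. Then $A$ is automorphic if and only if $\theta\otimes A$ is.
\end{lema}

\begin{proof}
Write $\rho_\theta=\Ind_K^\Q\chi$. Then $\rho_\theta\otimes\rho_A$ is induced from $r=\chi\otimes\rho_A|_{G_K}$, so $r$ is irreducible and $r\not\cong r^c$. If $A$ is automorphic, so is $r$, and its automorphic induction [2, Chapter 3] is cuspidal. It is essentially self-dual by strong multiplicity one. After the usual normalization it is regular algebraic, since its infinitesimal character is given by the Hodge--Tate weights of $r\oplus r^c$. Conversely, if $\Ind_K^\Q r$ is automorphic then so is $r$, by [5, Lemma 2.2.4]. Untwist by $\chi$ and descend to $\Q$.
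\end{proof}

\begin{defi}
A newform $g$ is \emph{mild} at $\iota$ if it has weight $2$, or if it has level prime to $p$ and is either ordinary or satisfies $d(g)\leq p-2$.
\end{defi}

\begin{lema}\label{models}
Fix $\iota$ and a finite set of primes $T$ containing $p$. There is an irreducible $\bar\tau:G_\Q\to\GL_2(\bar\F_p)$, unramified at $T$ and with image of order $8$, and for each $d\geq1$ there are CM newforms $\theta_d^+,\theta_d^-$ of weight $d+1$ with residual representation $\bar\tau$, such that every mild $g$ with $d(g)=d$ satisfies
\[
\rho_g\approx\rho_{\theta_d^+}\ \text{ if $g$ is ordinary},\qquad \rho_g\approx\rho_{\theta_d^-}\ \text{ otherwise}.
\]
In particular $\rho_g$ is potentially diagonalizable.
\end{lema}

\begin{proof}
Take a real quadratic field $K_0$, unramified at $T$, in which $p$ is inert. By weak approximation it has a quadratic character $\xi$ unramified above $T$ and ramified at exactly one real place. Then $\tau=\Ind_{K_0}^\Q\xi$ is odd, with image dihedral of order $8$. Its projectivization cuts out a biquadratic field containing $K_0$ and two imaginary quadratic fields, and $\tau$ is induced from each of them. The prime $p$ splits in one, $K^+$, and is inert in the other, $K^-$.

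Choose an algebraic character of $G_{K^\pm}$ with Hodge--Tate weights $0$ and $d$. Multiply it by a character of finite order so that its reduction induces $\bar\tau$, and let $\theta_d^\pm$ be the associated CM form. Then $\theta_d^+$ is ordinary. On $G_{\Q_{p^2}}$, the representation of $\theta_d^-$ is a sum of characters with labelled weights $(0,d)$ and $(d,0)$, so $\theta_d^-$ is not ordinary.

Take $L/\Q_p$ so large that the representations in question are crystalline and residually trivial on $G_L$. If $g$ is ordinary, both $\rho_g$ and $\rho_{\theta_d^+}$ connect over $L$ to $1\oplus\epsilon^{-d}$. If $g$ is not ordinary and $d=1$, we use that any two non-ordinary Barsotti--Tate lifts of the trivial two-dimensional representation, with weights $\{0,1\}$ at every embedding, are connected ([20, Corollary 2.5.16] and [15, Proposition 2.3]).

In the remaining case the second alternative of (\ref{local}) holds. Lift $\bar\lambda$ to a crystalline character $\lambda$ with weights $0$ and $d$. The Fontaine--Laffaille lifting ring is formally smooth [7, Lemma 2.4.1], so $\rho_g|_{G_{\Q_p}}\sim\Ind\lambda$. Finally $\Ind\lambda\approx\rho_{\theta_d^-}$, because crystalline characters with the same weights differ by an unramified twist.
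\end{proof}

\section{In which every level $1$ form is joined to a CM form of level $9$}

\begin{defi}
Two newforms $g,g'$ are \emph{linked} at $\iota$, in characteristic $p$, if:
\begin{itemize}
\item[(L1)] $\rb_{g'}\cong\rb_g\otimes\omega^a$ for some $a$, and $\rb_g(G_{\Q(\zeta_p)})$ is adequate;
\item[(L2)] both forms are mild at $\iota$;
\item[(L3)] their weights are different, or neither is ordinary at $\iota$.
\end{itemize}
A \emph{chain} is a finite sequence of newforms, each linked to the next. Both $p$ and $\iota$ may change from link to link.
\end{defi}

\begin{prop}\label{chain}
Every cuspidal eigenform of level $1$ is joined to a CM form by a chain of newforms of odd level.
\end{prop}

\noindent{\bf Types.} Let $s$ be an odd prime and $\delta=\pm1$. The ratio of eigenvalues identifies $\mu_{s-\delta}(\bar\F_s)$ with a split ($\delta=1$) or non-split ($\delta=-1$) torus of $\PGL_2(\F_s)$. A complex character $\psi$ of this torus with $\psi^2\neq1$ determines a self-dual irreducible representation $\Theta(\psi)$ of $\PGL_2(\F_s)$, of dimension $s+\delta$. We call it a \emph{type} at $s$, and a \emph{cuspidal} type if $\delta=-1$.

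A form $g$ with trivial nebentypus \emph{has} this type if its local component at $s$ contains $\Theta(\psi)$, viewed as a representation of $\GL_2(\Z_s)$. Equivalently, its Weil--Deligne representation at $s$ has no monodromy and is $\psi\oplus\psi^{-1}$ on inertia. In the cuspidal case Frobenius exchanges $\psi$ and $\psi^{-1}$. Hence:

\begin{itemize}
\item[$(*)$] If $g$ has cuspidal type $\Theta(\psi)$ at $s\neq p$, and $\psi$ has order prime to $p$, then $\rb_g|_{G_{\Q_s}}$ is irreducible. Its projective inertia group is cyclic, of the same order as $\psi^2$.
\end{itemize}

Now let $s=p$, and write $p-\delta=2n$. Then $\iota^{-1}\psi$ is a power of the Teichm\"uller character. Let $j$, with $0<j<n$, be the residue modulo $n$ of the exponent; we call it the \emph{index} of the type at $\iota$. The reduction of $\iota^{-1}\Theta(\psi)$ has two Jordan--H\"older factors, as one sees from Brauer characters [8, Lemma 3.1.1]. Up to powers of $\det$, they are the $\Symm^{d-1}$ with $d$ in
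\[
D(j)=\{2j+\delta,\ p-2j\}.
\]
These two numbers are odd and at most $p-2$.

\begin{lema}\label{exchange}
Let $\Theta$ be a type at $p$, of index $j$ at $\iota$. Among the newforms with trivial nebentypus, let $\mathcal F$ consist either of those unramified outside $p$, or of those unramified outside $\{p,s\}$ with a fixed cuspidal type $\Xi$ at $s\neq p$. If $p=3$, assume that we are in the second case and that $s\equiv1\pmod 3$. For irreducible $\rb:G_\Q\to\GL_2(\bar\F_p)$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] some $\rb\otimes\omega^a$ comes from a form in $\mathcal F$ of weight $2$ and type $\Theta$ at $p$;
\item[\rm(ii)] some $\rb\otimes\omega^a$ comes from a form $g\in\mathcal F$ of level prime to $p$ with $d(g)\in D(j)$.
\end{itemize}
\end{lema}

\begin{proof}
Let $\mathcal O$ be the ring of integers of a large finite extension of $\Q_p$, with uniformizer $\varpi$. Let $\Xi^0$ be a stable $\mathcal O$-lattice in $\iota^{-1}\Xi$; in the first case put $\Xi^0=\mathcal O$ and $s=1$. For a finitely generated $\mathcal O$-module $V$ with a continuous action of $\GL_2(\Z_p)$, set
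\[
\mathcal H^i(V)=\bigoplus_{\mathfrak m}H^i(\SL_2(\Z),\Xi^0\otimes V)_{\mathfrak m}.
\]
Here $\mathfrak m$ runs over the maximal ideals attached to the $\rb\otimes\omega^a$ in the Hecke algebra away from $ps$.

We have $\mathcal H^0=0$, since the eigensystems in degree $0$ are Eisenstein. We also have $\mathcal H^2=0$. Indeed $\SL_2(\Z)=C_4*_{C_2}C_6$, so its $H^2$ embeds in $H^2(C_3,\Xi^0\otimes V)$, which vanishes for $p>3$. For $p=3$, the dimension $s-1$ of $\Xi$ is divisible by the full power of $3$ in $|\PGL_2(\F_s)|$. So $\Xi^0$ is projective, and the group vanishes again.

Thus $\mathcal H^1$ is exact. For a lattice $V$, the module $\mathcal H^1(V)$ is therefore torsion-free with reduction $\mathcal H^1(V/\varpi)$. So $\mathcal H^1(V)[1/p]\neq0$ if and only if $\mathcal H^1(W)\neq0$ for some Jordan--H\"older factor $W$ of $V/\varpi$. Twisting $W$ by $\det$ only permutes the ideals $\mathfrak m$.

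By Eichler--Shimura, (i) says that $\mathcal H^1(V)[1/p]\neq0$ for a lattice $V$ in $\iota^{-1}\Theta$. Likewise (ii) says this for $V=\Symm^{d-1}\mathcal O^2$ and some $d\in D(j)$. Both amount to $\mathcal H^1(\Symm^{d-1}(\mathcal O/\varpi)^2)\neq0$ for some $d\in D(j)$.
\end{proof}

\noindent{\bf Level $9$.} There is just one type at $3$. It is the two-dimensional representation $\Theta_3$ of $\PGL_2(\F_3)=S_4$. It is cuspidal, its character $\psi$ has order $4$, and its index is $1$, with $D(1)=\{1\}$. For odd $d$, let $\N_d$ be the set of newforms of weight $d+1$, level $9$, trivial nebentypus and type $\Theta_3$.

\begin{lema}\label{eta}
The sets $\N_1$ and $\N_5$ are empty. Every form in $\N_3$ or $\N_9$ has CM.
\end{lema}

\begin{proof}
Let $g\in\N_{k-1}$ have Fourier coefficients $a_t$, and put $x=\exp(2\pi\sqrt{-1}\,z/3)$. Then $g(z/3)=\sum a_tx^t$ is a form on $\Gamma(3)$, and its translates under $\SL_2(\Z)$ lie in a copy of $\Theta_3$. On $\SL_2(\Z)$, this representation is the sum of the two characters of order $3$, which are the characters of $\eta^8$ and $\eta^{16}$. Hence $g(z/3)=G_1+G_2$, where
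\[
G_b=\sum_{t\equiv b\ (3)}a_tx^t\qquad(b=1,2)
\]
transforms by the character of $\eta^{8b}=x^b+\cdots$. As $\eta$ has no zeros, $G_b/\eta^{8b}$ lies in $M_{k-4b}(\SL_2(\Z))$.

For $k=2,6$ this gives $G_1=0$, contradicting $a_1=1$. For $k=4,10$ it gives $G_2=0$, so $g$ equals its twist by the character of $\Q(\sqrt{-3})$. Explicitly, $g$ is $\eta(3z)^8$ or $\eta(3z)^8E_6(3z)$.
\end{proof}

\begin{lema}\label{irred}
Let $g\in\N_d$ and $p\geq7$, with $d\leq p-2$ and $d\neq(p\pm1)/2$. Then $\rb_g(G_{\Q(\zeta_p)})$ is adequate for every $\iota$.
\end{lema}

\begin{proof}
By $(*)$, $\rb_g$ is irreducible. By (A1) it suffices to show that it stays so on $G_{\Q(\zeta_p)}$. If it does not, it is induced from $\Q(\sqrt{p^*})$, by Clifford's theorem. Inertia at $p$ then acts through a cyclic group whose generator is antidiagonal, so the ratio of the two inertial characters has order $2$. By (\ref{local}) this order is $(p\pm1)/\gcd(p\pm1,d)$ for one choice of sign. This forces $d=(p\pm1)/2$.
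\end{proof}

\begin{lema}\label{move}
Let $p=2n+\delta\geq7$, and let $0<j,j'<n$ have the same order in $\Z/n$. Let $d\in D(j)$. Suppose that neither $d$ nor any element of $D(j')$ equals $(p\pm1)/2$. Then every $g\in\N_d$ is joined by two links to a form in $\N_{d'}$, for some $d'\in D(j')$.
\end{lema}

\begin{proof}
Fix $\iota$ and a type $\Theta$ at $p$, of sign $\delta$ and index $j$. Lemma \ref{exchange}, with $\Xi=\Theta_3$, gives a form $h$ of weight $2$ and types $\Theta_3$ and $\Theta$ that is congruent to $g$ at $\iota$, up to twist.

By changing $\iota$ we can multiply the index of $\Theta$ by any unit modulo $n$. So choose $\iota'$ at which the index is $j'$. By $(*)$, $\rb_{h,\iota'}$ is irreducible. Lemma \ref{exchange} now gives $g'\in\N_{d'}$, with $d'\in D(j')$, congruent to $h$ at $\iota'$ up to twist.

Both congruences are links. Condition (L1) holds by Lemma \ref{irred}, (L2) because $d,d'\leq p-2$, and (L3) because $\N_1$ is empty.
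\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
Let $f$ have level $1$ and weight $k\geq12$.

\medskip
\noindent\emph{Step 1: add a supercuspidal prime.} By [22] there are a prime $q>3k$ with $q\equiv1\pmod3$, and an isomorphism $\iota_q$, such that the image of $\rb_f$ contains $\SL_2(\F_q)$. Let $\Theta_q=\Theta(\psi)$ be the cuspidal type for which $\iota_q^{-1}\psi$ is the $(k/2)$-th power of the Teichm\"uller character. Then $D(k/2)=\{k-1,q-k\}$. By Lemma \ref{exchange}, $f$ is linked at $\iota_q$ to a form $g_1$ of weight $2$, level $q^2$ and type $\Theta_q$.

\medskip
\noindent\emph{Step 2: add the type at $3$.} Work at any $\iota_3$. The order of $\psi$ divides $q+1$, so it is prime to $3$, and $\psi^2$ has order at least $(q+1)/k>3$. Since $q$ splits in $\Q(\zeta_3)$, $(*)$ shows that $\rb_{g_1}(G_{\Q(\zeta_3)})$ is irreducible and contains an element of projective order greater than $3$. It is adequate by (A1). Lemma \ref{exchange}, with $\Xi=\Theta_q$, gives a form $g_2$ of weight $2$ and types $\Theta_3$ and $\Theta_q$, congruent to $g_1$ up to twist.

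The form $g_2$ is not ordinary, because its Weil--Deligne representation at $3$ is irreducible. So if $g_1$ is not ordinary, the two are linked. If $g_1$ is ordinary, apply the Deligne--Serre lemma [9, Lemme 6.11] to $g_1E_4$, which is congruent to $g_1$ modulo $3$. This gives an eigenform of weight $6$ and level dividing $q^2$ with the same residual eigenvalues away from $q$, including $a_3$. It is ordinary, and it is not a twist of Steinberg at $q$ since $\rb_{g_1}|_{G_{\Q_q}}$ is irreducible. It is linked to both $g_1$ and $g_2$.

\medskip
\noindent\emph{Step 3: remove $q$.} Return to $\iota_q$, where $\rb_{g_2}$ is irreducible by $(*)$. Lemma \ref{exchange}, with $\Xi=\Theta_3$, gives a form $g_3\in\N_d$ congruent to $g_2$ up to twist, with $d\in\{k-1,q-k\}$. As $q>3k$, we have $d\neq(q\pm1)/2$. So $g_2$ and $g_3$ are linked, by Lemma \ref{irred}.

\medskip
\noindent\emph{Step 4: lower the weight.} Call an odd $d$ \emph{good} if every form in $\N_d$ is joined to a CM form by a chain, possibly of length zero, of forms of odd level. It remains to show that every odd $d$ is good. By Lemma \ref{eta}, $1,3,5,9$ are good. Next apply Lemma \ref{move} to the following rows, in order. In each of them $d=p-2j$.
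\[
\begin{array}{c|ccccc|c}
d&p&\delta&n&j&j'&D(j')\\\hline
7&11&+1&5&2&1&\{3,9\}\\
11&13&-1&7&1&2&\{3,9\}\\
15&19&-1&10&2&4&\{7,11\}\\
13&17&-1&9&2&1&\{1,15\}
\end{array}
\]
Thus all odd $d\leq15$ are good.

For $d\geq17$ we use induction. There is a prime $p>d$ with $3p+3<4d$. For $d=17,19,21,23$ take $p=19,23,23,29$. For $d\geq25$ there is a prime between $d$ and $6d/5$, by Nagura's theorem [21]. Choose $\delta$ so that $n=(p-\delta)/2$ is odd, and put $j=(p-d)/2$ and $j'=2j$. These have the same order in $\Z/n$. The inequality $3p+3<4d$ gives $4j<(p-3)/2\leq n-1$, so
\[
4j+\delta<n<p-4j<d.
\]
Hence both elements of $D(j')$ are smaller than $d$. Neither they nor $d$ equal $n$, which is the only odd number among $(p\pm1)/2$. By Lemma \ref{move}, $d$ is good.
\end{proof}

\section{In which the first factor travels while the others stand still}

Fix a chain of forms of odd level. Let $S$ be the set of its characteristics and of the primes dividing its levels. Let $C$ be the largest $d(g)$ that occurs in it.

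\begin{defi}
A product $P=h_2\otimes\dots\otimes h_m$ is \emph{adapted} to the chain if there are a prime $\ell\geq7$ outside $S$ and distinct primes $q_2,\dots,q_m$ such that, for each $i$:
\begin{itemize}
\item[(1)] $h_i$ has trivial nebentypus, is unramified outside $q_i$, and has at $q_i$ a cuspidal type $\Theta(\psi_i)$ with $\psi_i$ of order $\ell$;
\item[(2)] $q_i\equiv1\pmod p$ for all $p\in S$;
\item[(3)] $d(h_i)>2C+\sum_{2\leq t<i}d(h_t)$.
\end{itemize}
\end{defi}

By (3), any two Hodge--Tate weights of $P$ differ by more than $2C$. In particular $g\otimes P$ is regular for every $g$ in the chain.

\begin{lema}\label{adequate}
Let $P$ be adapted, and let $g$ be an end of a link of the chain at $\iota$, in characteristic $p$. Let $\bar\tau$ be given by Lemma \ref{models} for $T=S\cup\{q_2,\dots,q_m\}$. Then $G_{\Q(\zeta_p)}$ has adequate image under both $\rb_g\otimes\rb_P$ and $\rb_g\otimes\bar\tau\otimes\rb_P$.
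\end{lema}

\begin{proof}
Inertia at $q_i$ acts on $\rb_{h_i}$ through a group of odd order. So the only quadratic field that can lie in the field cut out by $\rb_{h_i}$ is $\Q(\sqrt{p^*})$. The prime $q_i$ splits in it by (2), while $\rb_{h_i}|_{G_{\Q_{q_i}}}$ is irreducible by $(*)$. Hence $\rb_{h_i}$ is irreducible and not induced. Its projective image has an element of order $\ell\geq7$. By Dickson's theorem, that image is conjugate to $\PSL_2(\kappa)$ or $\PGL_2(\kappa)$, for a finite field $\kappa\subset\bar\F_p$ with $|\kappa|\geq7$.

Put $H_i=\rb_{h_i}(G_{\Q(\zeta_p)})$. It has trivial determinant, and its projective image lies in $\PSL_2(\kappa)$ by the remark on quadratic fields. So $H_i\subset\SL_2(\kappa)$. On the other hand, the inertia groups above $q_i$ generate a non-central normal subgroup of $\rb_{h_i}(G_\Q)$. This subgroup must contain $\SL_2(\kappa)$, and it lies in $H_i$. Thus $H_i=\SL_2(\kappa)$ is generated by inertia above $q_i$, where all the other factors are unramified.

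Also, $\bar\tau$ and $\rb_g\oplus\omega$ have no ramified prime in common, so they cut out linearly disjoint fields. The joint image of $G_{\Q(\zeta_p)}$ in all the factors is therefore
\[
\rb_g(G_{\Q(\zeta_p)})\times\bar\tau(G_\Q)\times H_2\times\dots\times H_m.
\]
Each factor is adequate, by (L1) or (A1). Now apply (A2).
\end{proof}

\begin{prop}\label{transfer}
Let $P$ be adapted, and let $g,g'$ be the ends of a link of the chain. If $g\otimes P$ is automorphic, so is $g'\otimes P$.
\end{prop}

\begin{proof}
Put $d=d(g)$ and $d'=d(g')$. With $T$ as above, Lemma \ref{models} gives CM forms $\theta,\theta'$ such that
\[
\rb_\theta\cong\rb_{\theta'}\cong\bar\tau,\qquad\rho_g\approx\rho_\theta,\qquad\rho_{g'}\approx\rho_{\theta'}.
\]
Twisting $g'$ by a Dirichlet character affects neither these relations nor automorphy, so we may assume $\rb_g\cong\rb_{g'}$. Lemma \ref{adequate} supplies the adequacy and irreducibility needed below.

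If $d=d'$, then $\theta=\theta'=\theta_d^-$ by (L3). So $\rho_g\approx\rho_{g'}$, and Lemma \ref{minimal} applies directly.

If $d\neq d'$, the numbers $0,d,d',d+d'$ are distinct and at most $2C$. Hence $g\otimes\theta'\otimes P$ and $g'\otimes\theta\otimes P$ are regular. The first is automorphic by Lemma \ref{cm}. The two are congruent factor by factor, and
\[
\rho_g\otimes\rho_{\theta'}\otimes\rho_P\ \approx\ \rho_\theta\otimes\rho_{g'}\otimes\rho_P\ \cong\ \rho_{g'}\otimes\rho_\theta\otimes\rho_P.
\]
So the second is automorphic by Lemma \ref{minimal}. Lemma \ref{cm} removes $\theta$.
\end{proof}

\section{In which one congruence prepares all the other factors}

Let $f_1,\dots,f_m$ be as in Theorem \ref{main}, with $m\geq2$. The $u_i$ are distinct. Fix a chain from $f_1$ to a CM form, as in Proposition \ref{chain}, with $S$ and $C$ as above.

Choose a prime $\ell\notin S$, larger than $2(2^m+1)$ and than every $2u_i+1$, that splits completely in $F=\Q(\zeta_4)$ and in the coefficient fields of the $f_i$. By [22] we may also assume that every $\rb_{f_i}$ has image between $\SL_2(\F_\ell)$ and $\GL_2(\F_\ell)$. In this section the characteristic is $\ell$, and $\iota$ is fixed. Each $f_i$ is mild, so $\rho_{f_i}$ is potentially diagonalizable.

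\begin{lema}\label{goursat}
The representation $\bigotimes_{i=1}^m\rb_{f_i}$ is irreducible on $G_{F(\zeta_\ell)}$. Hence so is $\bigotimes_{i=2}^m\rb_{f_i}$.
\end{lema}

\begin{proof}
Each $\rb_{f_i}$ maps $G_{F(\zeta_\ell)}$ onto $\SL_2(\F_\ell)$. It suffices to show that the map to $\PSL_2(\F_\ell)^m$ is onto. If it is not, then by Goursat's lemma two of the projections have the same kernel. The automorphism group of $\PSL_2(\F_\ell)$ is $\PGL_2(\F_\ell)$, so these two projective representations are conjugate on $G_{F(\zeta_\ell)}$, and hence on $G_\Q$. But by (\ref{local}) their ratios of inertial characters at $\ell$ have the form $\omega^{\pm u_i}$ or $\omega_2^{\pm(\ell-1)u_i}$. These determine $u_i$, by the lower bound on $\ell$. This is a contradiction.
\end{proof}

\begin{lema}\label{prepare}
There is an adapted product $P=h_2\otimes\dots\otimes h_m$ such that each $\rho_{h_i}$ is a potentially diagonalizable lift of $\rb_{f_i}$.
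\end{lema}

\begin{proof}
We construct the $h_i$ in turn. Fix $i$, and write $\rb=\rb_{f_i}$ and $u=u_i$. Choose $u'\equiv u\pmod{\ell^2-1}$ large enough to serve as $d(h_i)$ in (3).

\emph{A local lift at $q_i$.} Put $M=4\prod_{p\in S}p$. The field cut out by $\rb\oplus\omega$ ramifies at no prime but $\ell$, so it is linearly disjoint from $\Q(\zeta_M)$. By Chebotarev's theorem there is a new prime $q_i\equiv1\pmod M$ whose Frobenius acts on that field as a complex conjugation. Then $q_i\equiv-1\pmod\ell$. We obtain a tame lift of $\rb|_{G_{\Q_{q_i}}}$ by sending a generator of tame inertia and a Frobenius element to
\[
\begin{pmatrix}\zeta_\ell&0\\0&\zeta_\ell^{-1}\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

\emph{A local lift at $\ell$.} In the second case of (\ref{local}), induce a crystalline lift of $\bar\lambda$ with weights $0$ and $u'$. In the first case, take unramified lifts $\alpha,\beta$ of $\bar\alpha,\bar\beta$. As $1<u<\ell$, the group $H^2(G_{\Q_\ell},\bar\alpha\bar\beta^{-1}\omega^u)$ vanishes. So $\rb|_{G_{\Q_\ell}}$ lifts to an extension of $\beta\epsilon^{-u'}$ by $\alpha$, and this is crystalline because $u'>1$. In both cases the lift is potentially diagonalizable.

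\emph{The global lift.} Apply Theorem \ref{alt}(c) to $\rho_{f_i}|_{G_F}$, with $\Sigma=\{\ell,q_i\}$, these local lifts, and $\mu=\epsilon^{-u'}$. We get an automorphic lift $r$ over $F$ with $r^c\cong r^\vee\otimes\mu$. The character $\nu=\mu^{-1}\det r$ is unramified outside $\Sigma$ and at the two chosen places, and $\nu\nu^c=1$. So it is unramified everywhere, hence trivial, as $F$ has class number $1$. Therefore $r^c\cong r^\vee\otimes\det r\cong r$.

It follows that $r$ has two extensions to $G_\Q$. One of them, $\rho$, lifts $\rb$. Its determinant agrees with $\mu$ on $G_F$ and modulo $\ell$, so it equals $\mu$. The image of inertia at $2$ has order at most $2$ and is residually trivial, so it is trivial. By soluble descent, $\rho=\rho_{h_i}$ for a newform $h_i$ of weight $u'+1$ and trivial nebentypus. At $\ell$ and $q_i$, $\rho$ connects to the chosen local lifts. So it is crystalline and potentially diagonalizable at $\ell$, and $h_i$ satisfies (1).
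\end{proof}

\section{Closing the induction}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $m$ that $f_1\otimes\dots\otimes f_m$ is automorphic. The case $m=1$ is clear. For $m\geq2$, take the chain, the prime $\ell$ and the product $P$ of Section 5. Let $\theta$ be the CM form at the end of the chain.

\begin{enumerate}
\item The product $f_2\otimes\dots\otimes f_m$ is regular, so it is automorphic by induction.
\item Hence $P$ is automorphic, by Theorem \ref{alt}(b) over $\Q(\zeta_4)$ in characteristic $\ell$, followed by descent. The hypotheses hold by Lemmas \ref{goursat} and \ref{prepare}.
\item Hence $\theta\otimes P$ is automorphic, by Lemma \ref{cm}. Irreducibility follows from Lemma \ref{adequate}, applied to the last link.
\item Hence $f_1\otimes P$ is automorphic, by Proposition \ref{transfer} applied to each link.
\item Hence the regular product $f_1\otimes\dots\otimes f_m$ is automorphic, by Theorem \ref{alt}(b) as in item 2.
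\end{enumerate}

Let $\pi$ be the resulting cuspidal representation. By local-global compatibility it is unramified at every finite prime. In the unitary normalization, its Satake parameters are the tensor products of those of the $f_i$. So in that normalization $\pi$ is self-dual, and $L(s,\pi)$ is a translate of $L(s,f_1\times\dots\times f_m)$. This function is entire by Godement--Jacquet [16].
\end{proof}

\section{Bibliography}

\begin{enumerate}
\renewcommand{\labelenumi}{[\theenumi]}
\setlength{\itemsep}{0pt}
\item Arias-de-Reyna, S., Dieulefait, L., P\'erez, J., {\it Automorphy of $\GL_2\otimes\GL_n$ in the self-dual case}, arXiv:1611.06918
\item Arthur, J., Clozel, L., {\it Simple algebras, base change, and the advanced theory of the trace formula}, Annals of Math. Studies {\bf 120} (1989)
\item Ash, A., Stevens, G., {\it Modular forms in characteristic $\ell$ and special values of their $L$-functions}, Duke Math. J. {\bf 53} (1986), 849--868
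\item Barnet-Lamb, T., Gee, T., Geraghty, D., {\it Serre weights for rank two unitary groups}, Math. Ann. {\bf 356} (2013), 1551--1598
\item Barnet-Lamb, T., Gee, T., Geraghty, D., Taylor, R., {\it Potential automorphy and change of weight}, Annals of Math. {\bf 179} (2014), 501--609
\item Caraiani, A., {\it Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. {\bf 161} (2012), 2311--2413; {\it Monodromy and local-global compatibility for $l=p$}, Algebra Number Theory {\bf 8} (2014), 1597--1646
\item Clozel, L., Harris, M., Taylor, R., {\it Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IHES {\bf 108} (2008), 1--181
\item Conrad, B., Diamond, F., Taylor, R., {\it Modularity of certain potentially Barsotti--Tate Galois representations}, J. Amer. Math. Soc. {\bf 12} (1999), 521--567
\item Deligne, P., Serre, J.-P., {\it Formes modulaires de poids $1$}, Ann. Sci. ENS {\bf 7} (1974), 507--530
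\item Dieulefait, L., {\it Remarks on Serre's modularity conjecture}, Manuscripta Math. {\bf 139} (2012), 71--89
\item Dieulefait, L., {\it Automorphy of $\Symm^5(\GL(2))$ and base change}, J. Math. Pures Appl. {\bf 104} (2015), 619--656
\item Dieulefait, L., {\it Automorphy of $m$-fold tensor products of $\GL(2)$}, arXiv:1212.4423
\item Dieulefait, L., {\it How to facet a gemstone: from potential modularity to modularity lifting}, arXiv:2611.32569
\item Edixhoven, B., {\it The weight in Serre's conjectures on modular forms}, Invent. Math. {\bf 109} (1992), 563--594
\item Gee, T., {\it A modularity lifting theorem for weight two Hilbert modular forms}, Math. Res. Lett. {\bf 13} (2006), 805--811
\item Godement, R., Jacquet, H., {\it Zeta functions of simple algebras}, Lecture Notes in Math. {\bf 260} (1972)
\item Harris, M., {\it Potential automorphy of odd-dimensional symmetric powers of elliptic curves, and applications}, Progress in Math. {\bf 270} (2009), 1--21
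\item Khare, C., {\it Serre's modularity conjecture: the level one case}, Duke Math. J. {\bf 134} (2006), 557--589
\item Khare, C., Wintenberger, J.-P., {\it Serre's modularity conjecture (I)}, Invent. Math. {\bf 178} (2009), 485--504
\item Kisin, M., {\it Moduli of finite flat group schemes, and modularity}, Annals of Math. {\bf 170} (2009), 1085--1180
\item Nagura, J., {\it On the interval containing at least one prime number}, Proc. Japan Acad. {\bf 28} (1952), 177--181
\item Ribet, K., {\it On $\ell$-adic representations attached to modular forms. II}, Glasgow Math. J. {\bf 27} (1985), 185--194
\item Thorne, J., {\it On the automorphy of $l$-adic Galois representations with small residual image}, J. Inst. Math. Jussieu {\bf 11} (2012), 855--920
\item Thorne, J., {\it A $2$-adic automorphy lifting theorem for unitary groups over CM fields}, Math. Z. {\bf 285} (2017), 1--38
\end{enumerate}

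\end{document}
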